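\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cmax}{C^{*}_{\max}}

\begin{document}

\title[Approximation by Matrices on Spectral Sets]{Approximation by Matrices on Products of Planar Spectral Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of finitely many compact subsets of the plane. We prove that a commuting tuple of operators with $X$ as a spectral set, or as a complete spectral set, is a $*$-strong limit of commuting matrices with the same property. The maximal $C^{*}$-cover of $R(X)$ is therefore residually finite-dimensional. This covers the bidisc algebra, and planar sets of any connectivity. The conclusion fails for some compact subsets of $\mathbb{C}^{2}$ which are not products.
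\end{abstract}

\maketitle

\subsection{Definitions}

For a compact set $X\subseteq\mathbb{C}^{d}$, let $R(X)$ be the closure in $C(X)$ of the rational functions with no poles on $X$. All our uniform algebras live on compact metric spaces, so they are separable.

A \emph{representation} of a uniform algebra $A$ is a bounded unital homomorphism $\pi:A\to\mathcal{B}(H)$, where $H$ is a Hilbert space. Its \emph{coefficients} are the functionals $f\mapsto\langle\pi(f)x,y\rangle$, for $x,y\in H$. We write $\|\pi\|_{n}$ for the norm of $\pi$ applied entrywise to $M_{n}(A)$. We call $\pi$ \emph{contractive} if $\|\pi\|_{1}\leq1$, and \emph{completely contractive} if $\|\pi\|_{n}\leq1$ for every $n$. When $A=R(X)$, these conditions say that $X$ is a spectral set, or a complete spectral set, for $(\pi(z_{1}),\ldots,\pi(z_{d}))$ (see \cite{Paulsen}).

A \emph{$*$-polynomial} $q$ is a linear combination of words in the letters $f$ and $f^{*}$, where $f\in A$. Substituting $\pi(f)$ and $\pi(f)^{*}$ gives an operator $q(\pi)$. The \emph{maximal $C^{*}$-cover} $\Cmax(A)$ is the separated completion of the $*$-polynomials in the seminorm $\sup\|q(\pi)\|$, taken over completely contractive $\pi$ (see \cite{BlecherLeMerdy}). A $C^{*}$-algebra is \emph{residually finite-dimensional}, or RFD, if its finite-dimensional $*$-representations separate points.

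We say $\pi$ is the \emph{$*$-strong limit} of a net of representations $\pi_{\alpha}$ on subspaces $H_{\alpha}\subseteq H$ if, for each $f\in A$,
\[
\pi_{\alpha}(f)P_{H_{\alpha}}\to\pi(f)\quad\text{and}\quad\pi_{\alpha}(f)^{*}P_{H_{\alpha}}\to\pi(f)^{*}
\]
in the strong operator topology.

\subsection{Introduction}

Clou\^atre and Ramsey \cite{ClouatreRamsey} asked whether an operator algebra that embeds in a product of matrix algebras must have an RFD maximal $C^{*}$-cover. Every uniform algebra embeds in this way, so their question contains the following one.

\begin{question}\label{que:RFD}
Is $\Cmax(R(X))$ residually finite-dimensional? Equivalently, is every tuple with $X$ as a complete spectral set a $*$-strong limit of tuples of matrices with $X$ as a complete spectral set?
\end{question}

For the closed disc the answer is yes, because compressions of a contraction are contractions. Compression preserves neither commutativity nor the property of having an annulus as a spectral set, so this argument stops there. Clou\^atre and Dor-On \cite{ClouatreDorOn} used semigroup coactions to obtain positive answers for several algebras of functions and algebras of semigroups. Hartz \cite{Hartz} showed that approximation in the weak operator topology is always possible, and answered the general question negatively with a non-commutative example. These papers leave open the case of the bidisc which, by And\^o's theorem, asks whether two commuting contractions can be approximated $*$-strongly by commuting contractive matrices. We know of no published answer for the bidisc, or for general planar sets.

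We answer Question \ref{que:RFD} for all planar sets and their products. No regularity is assumed: the factors may have infinitely many holes, or no interior. The result also applies to spectral sets which are not complete, as can occur once there are two holes (see \cite{AglerHarlandRaphael} and \cite{DritschelMcCullough}), and to $K$-spectral sets, with no increase in $K$.

\begin{thm}\label{thm:Main}
Let $X=X_{1}\times\cdots\times X_{d}$, where each $X_{j}\subseteq\mathbb{C}$ is compact and non-empty, and let $\pi$ be a representation of $R(X)$. Then $\pi$ is a $*$-strong limit of representations $\pi_{\alpha}$ on finite-dimensional spaces such that
\[
\|\pi_{\alpha}\|_{n}\leq\|\pi\|_{n}\qquad\text{for all }\alpha\text{ and }n\,.
\]
In particular, $\Cmax(R(X))$ is RFD.
\end{thm}

\begin{proof}[Proof Outline]
We first show that if the coefficients of $\pi$ are norm limits of functionals which vanish on certain ideals, then $\pi$ can be approximated by representations which vanish on those ideals. To find such functionals, we split $\pi$ into two parts, using the measures which annihilate $R(X)$. On the singular part, a coordinate can be rounded to finitely many values. On the other part, a Cauchy kernel identity approximates each coefficient by functionals carried by finitely many slices $\{z_{j}=\lambda\}$. This moves $\pi$ onto a finite union of slices. We repeat the process, one family of parallel slices at a time, until only finitely many points are left. At that stage every vector lies in a finite-dimensional invariant subspace.
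\end{proof}

The method also applies to strictly pseudoconvex domains (Corollary \ref{cor:Pseudoconvex}). However, some hypothesis is needed in more than one variable.

\begin{thm}\label{thm:Counter}
There is a compact set $X\subseteq\mathbb{C}^{2}$ for which $\Cmax(R(X))$ is not RFD.
\end{thm}

\section{Representations}

In this section $A$ is any uniform algebra.

\subsection{Compressions}

Fix numbers $K_{n}\in[1,\infty]$ with $K_{1}<\infty$, and call a representation $\rho$ \emph{admissible} if $\|\rho\|_{n}\leq K_{n}$ for all $n$. Completely contractive representations are admissible, as are direct sums of admissible ones.

If $\sigma$ is a representation and $M$ is a closed subspace, we write $\sigma_{M}(f)=P_{M}\sigma(f)|_{M}$. When $M=G\ominus N$ for invariant subspaces $N\subseteq G$, the map $\sigma_{M}$ is the representation induced on $G/N$ (see \cite{Sarason}). It is admissible if $\sigma$ is.

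\begin{defn}
A class $\mathcal{D}$ of representations \emph{dominates} $\pi$, written $\pi\prec\mathcal{D}$, if
\[
\|q(\pi)\|\leq\sup_{\rho\in\mathcal{D}}\|q(\rho)\|
\]
for every $*$-polynomial $q$.
\end{defn}

Domination is transitive, which makes it convenient for an argument in several stages. We return to $*$-strong limits in Section \ref{sec:Approx}.

\begin{lem}\label{lem:Compress}
Let $\pi$ be an admissible representation on $H$, let $q$ be a $*$-polynomial, let $h\in H$ be a unit vector, and let $\delta>0$. There are $x_{1},\ldots,x_{m}\in H$ and $\eta>0$ with the following property. If $\sigma=\pi\oplus\rho$ with $\rho$ admissible, and $M$ is a closed subspace with $\dist(x_{i}\oplus0,M)<\eta$ for all $i$, then
\[
\|q(\pi)h\|\leq\|q(\sigma_{M})\|+\delta\,.
\]
\end{lem}

\begin{proof}
Let the $x_{i}$ be the vectors $w(\pi)h$, where $w$ runs over the terminal segments of the words in $q$, including the empty word. Put
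\[
\epsilon(w)=\|w(\sigma_{M})P_{M}h-w(\pi)h\|\,.
\]
For the empty word, this is less than $\eta$. Suppose $aw$ is a terminal segment, where the letter $a$ is $f$ or $f^{*}$. Since $a(\sigma)$ agrees with $a(\pi)$ on $H$,
\[
\epsilon(aw)\leq\|a(\sigma)\|\,\epsilon(w)+\|(I-P_{M})(aw)(\pi)h\|\leq K_{1}\|f\|\,\epsilon(w)+\eta\,.
\]
Hence $\|q(\sigma_{M})P_{M}h-q(\pi)h\|\leq C\eta$, where $C$ depends only on $q$ and $K_{1}$. We choose $\eta$ with $C\eta\leq\delta$.
\end{proof}

\begin{cor}\label{cor:FiniteRange}
If $\pi$ is admissible and the algebra $\pi(A)$ is finite-dimensional, then $\pi$ is dominated by the admissible representations on finite-dimensional spaces.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:Compress} with $\sigma=\pi$ and $M=\sum_{i}\pi(A)x_{i}$. This subspace is invariant and finite-dimensional, and contains each $x_{i}$.
\end{proof}

\subsection{From Functionals to Representations}

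The next lemma uses the construction by which Cole represented quotients of uniform algebras on Hilbert space (see \cite{Wermer}).

\begin{lem}\label{lem:Cole}
Suppose $L\in A^{*}$ vanishes on an ideal $J$. Then there are a completely contractive representation $\rho$ which vanishes on $J$, and a vector $\xi$, such that
\[
\|\xi\|^{2}\leq\|L\|\quad\text{and}\quad|L(f)|\leq\|L\|^{1/2}\,\|\rho(f)\xi\|\quad\text{for all }f\in A\,.
\]
\end{lem}

\begin{proof}
Represent $L$ by a measure $\mu$ with $\|\mu\|=\|L\|$. Let $G$ and $N$ be the closures of $A$ and $J$ in $L^{2}(|\mu|)$, and let $P$ be the projection onto $G\ominus N$. We take $\rho$ to be the compression of multiplication to $G\ominus N$, and $\xi=P1$. Then $\rho$ vanishes on $J$, because $JG\subseteq N$, and $\rho(f)\xi=Pf$. For $g\in J$,
\[
|L(f)|=|L(f+g)|\leq\|\mu\|^{1/2}\,\|f+g\|_{L^{2}(|\mu|)}\,.
\]
The infimum over $g$ of the last norm is $\|Pf\|$.
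\end{proof}

We say a family $\mathcal{J}$ of ideals is \emph{directed} if the intersection of any two members contains a member. The functionals which vanish on some member of $\mathcal{J}$ then form a linear subspace $\mathcal{E}(\mathcal{J})$ of $A^{*}$.

\begin{prop}\label{pro:Graph}
Let $\mathcal{J}$ be directed, and let $\pi$ be an admissible representation whose coefficients all lie in the norm closure of $\mathcal{E}(\mathcal{J})$. Then $\pi$ is dominated by the admissible representations which vanish on some member of $\mathcal{J}$.
\end{prop}

\begin{proof}
Fix $q$, $h$ and $\delta$, and take $x_{1},\ldots,x_{m}$ and $\eta$ from Lemma \ref{lem:Compress}. Let $H_{0}$ be the closure of $\sum_{i}\pi(A)x_{i}$, let $(y_{k})$ be a dense sequence in $H_{0}$, and put
\[
L_{ik}(f)=\langle\pi(f)x_{i},y_{k}\rangle\,.
\]
By hypothesis, we can write $L_{ik}=\sum_{l}L_{ikl}$, with $L_{ikl}\in\mathcal{E}(\mathcal{J})$ and $c_{ik}:=\sum_{l}\|L_{ikl}\|<\infty$. Let $\rho_{ikl}$ and $\xi_{ikl}$ be given by Lemma \ref{lem:Cole}. Choose $t_{ik}>0$ with $\sum t_{ik}^{2}c_{ik}<\infty$, and define
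\[
\rho=\bigoplus_{i,k,l}\rho_{ikl}\,,\qquad\xi=\bigoplus_{i,k,l}t_{ik}\xi_{ikl}\,.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Control}
|L_{ik}(f)|\leq c_{ik}^{1/2}\,t_{ik}^{-1}\,\|\rho(f)\xi\|\,.
\end{equation}

Let $\sigma$ be the direct sum of $\pi$ and $m$ copies of $\rho$. Choose $\epsilon>0$ with $\epsilon\|\xi\|<\eta$, and let $G$ be the closure of
\[
\Bigl\{\Bigl(\sum_{i}\pi(f_{i})x_{i},\ \epsilon\rho(f_{1})\xi,\ \ldots,\ \epsilon\rho(f_{m})\xi\Bigr):\ f_{1},\ldots,f_{m}\in A\Bigr\}\,.
\]
This subspace is invariant for $\sigma$, and $\dist(x_{i}\oplus0,G)<\eta$ for each $i$.

We claim that $G\cap(H\oplus0)=\{0\}$. If $x\oplus0\in G$, there are $f_{i}^{(s)}\in A$ such that
\[
\sum_{i}\pi(f_{i}^{(s)})x_{i}\to x\quad\text{and}\quad\rho(f_{i}^{(s)})\xi\to0\quad\text{as }s\to\infty\,.
\]
So $x\in H_{0}$, and \eqref{eq:Control} gives $\langle x,y_{k}\rangle=\lim_{s}\sum_{i}L_{ik}(f_{i}^{(s)})=0$ for every $k$. Thus $x=0$, as claimed.

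Now list the summands $\rho_{ikl}$, from all $m$ copies of $\rho$, as $\tau_{1},\tau_{2},\ldots$. Let $N_{r}$ consist of the vectors in $G$ whose components in the spaces of $\tau_{1},\ldots,\tau_{r}$ are zero. The $N_{r}$ are decreasing invariant subspaces, and by the claim their intersection is $\{0\}$. The spaces $G\ominus N_{r}$ therefore increase, with union dense in $G$. For large $r$, the space $M=G\ominus N_{r}$ satisfies $\dist(x_{i}\oplus0,M)<\eta$ for all $i$, and so
\[
\|q(\pi)h\|\leq\|q(\sigma_{M})\|+\delta\,.
\]
The representation $\sigma_{M}$ is admissible. As $\mathcal{J}$ is directed, there is a $J\in\mathcal{J}$ on which $\tau_{1},\ldots,\tau_{r}$ all vanish. Then $\sigma(J)G\subseteq N_{r}$, so $\sigma_{M}$ vanishes on $J$. Since $h$ and $\delta$ were arbitrary, the result follows.
\end{proof}

\section{Annihilating Measures}

\subsection{The Singular Projection}

Let $B$ be a uniform algebra on $Y$. The bidual $C(Y)^{**}$ is a commutative von Neumann algebra containing the bounded Borel functions, and we identify $B^{**}$ with its subalgebra $B^{\perp\perp}$. A representation $\pi$ of $B$ has a unique weak-$*$ continuous linear extension $\tilde{\pi}:B^{**}\to\mathcal{B}(H)$. This is a homomorphism, as multiplication is separately weak-$*$ continuous. By Goldstine's theorem for $M_{n}(B)$, it satisfies $\|\tilde{\pi}\|_{n}=\|\pi\|_{n}$.

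\begin{defn}
We write $B_{a}^{*}$ for the closed linear span in $B^{*}$ of the functionals
\[
g\mapsto\int g\varphi\,d\mu\,,
\]
where $\mu$ is a measure on $Y$ which annihilates $B$, and $\varphi\in L^{1}(|\mu|)$.
\end{defn}

Decompositions of the following type are classical; see \cite{Glicksberg} for measures, and \cite{Mlak} for representations. We prove the version we need.

\begin{lem}\label{lem:Projection}
There is a projection $e\in C(Y)^{**}$ such that:
\begin{enumerate}
\item $eu\in B^{**}$ for every $u\in C(Y)^{**}$; and
\item for every $L\in B^{*}$, the functional $g\mapsto\langle(1-e)g,L\rangle$ belongs to $B_{a}^{*}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{M}$ be the closed linear span in $C(Y)^{*}$ of the measures $\varphi\mu$ above. It is invariant under multiplication by continuous functions, so $\mathcal{M}^{\perp}$ is a weak-$*$ closed ideal. Hence $\mathcal{M}^{\perp}=eC(Y)^{**}$ for some projection $e$. Since $B^{\perp}\subseteq\mathcal{M}$, we have (1).

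For (2), extend $L$ to a measure $\nu$. The functional $u\mapsto\langle(1-e)u,\nu\rangle$ on $C(Y)^{**}$ is weak-$*$ continuous, so is given by a measure. This measure is annihilated by $\mathcal{M}^{\perp}$, so lies in $\mathcal{M}$. Its restriction to $B$ is the functional in (2).
\end{proof}

\subsection{Cauchy Kernels}

Suppose now that $Y=Y_{1}\times\cdots\times Y_{s}$ is a product of compact planar sets. Let $\mathcal{R}(Y)$ be the span of the functions $f_{1}(z_{1})\cdots f_{s}(z_{s})$, where $f_{j}$ is rational with no poles on $Y_{j}$. Cauchy's formula in each variable shows that $\mathcal{R}(Y)$ is dense in $R(Y)$.

For $\lambda\in Y_{j}$, let $\ev_{j,\lambda}f$ be the function obtained from $f$ by substituting $\lambda$ for $z_{j}$. Because $Y$ is a product, $\ev_{j,\lambda}$ is a completely contractive homomorphism of $R(Y)$ into itself.

In one variable, the calculation below is the familiar way of producing representing measures from annihilating ones, used by Bishop and Wilken (see \cite[Ch.~II]{Gamelin}).

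\begin{lem}\label{lem:Cauchy}
Every element of $R(Y)_{a}^{*}$ is a norm limit of finite sums of functionals, each of which vanishes on $(z_{j}-\lambda)R(Y)$ for some $j$ and some $\lambda\in Y_{j}$.
\end{lem}

\begin{proof}
Let $\mu$ annihilate $R(Y)$. For $w\in\mathbb{C}^{s}$, put
\[
k_{w}(z)=\prod_{j=1}^{s}\frac{1}{z_{j}-w_{j}}\,,
\]
with $|k_{w}|=\infty$ where a denominator vanishes. By Fubini's theorem, $w\mapsto\int|k_{w}|\,d|\mu|$ is locally integrable, so it is finite on a set $W$ of full Lebesgue measure.

The functions $k_{w}$, for $w\in W$, span a dense subspace of $L^{1}(|\mu|)$. Indeed, suppose $u\in L^{\infty}(|\mu|)$ and $\int k_{w}u\,d\mu=0$ for all $w\in W$. Up to a constant factor, this integral is the convolution of $u\mu$ with a fundamental solution of $\partial^{s}/\partial\bar{w}_{1}\cdots\partial\bar{w}_{s}$. So $u\mu=0$.

It is therefore enough to treat the functional $f\mapsto\int fk_{w}\,d\mu$, for $w\in W$. Let $I=\{j:w_{j}\in Y_{j}\}$. If $f\in\mathcal{R}(Y)$, then
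\[
k_{w}\cdot\Bigl(\prod_{j\in I}(1-\ev_{j,w_{j}})\Bigr)f
\]
agrees $|\mu|$-almost everywhere with an element of $\mathcal{R}(Y)$, as we can check on products of one-variable functions. Its integral against $\mu$ is thus zero. Expanding the product gives
\[
\int fk_{w}\,d\mu=\sum_{\emptyset\neq I'\subseteq I}(-1)^{|I'|+1}\int\Bigl(\prod_{j\in I'}\ev_{j,w_{j}}\Bigr)f\cdot k_{w}\,d\mu\,.
\]
Both sides are bounded in $f$, so this holds on $R(Y)$. The term indexed by $I'$ vanishes on $(z_{j}-w_{j})R(Y)$ for any $j\in I'$.
\end{proof}

\section{Slices}

Throughout this section, $X=X_{1}\times\cdots\times X_{d}$ is as in Theorem \ref{thm:Main}, and $A=R(X)$. For non-empty $S\subseteq\{1,\ldots,d\}$, we put $X_{S}=\prod_{j\in S}X_{j}$, and regard $A_{S}=R(X_{S})$ as a subalgebra of $A$.

\subsection{Grids and Their Ideals}

\begin{defn}
A \emph{grid} is a tuple $Z=(Z_{1},\ldots,Z_{d})$ of finite sets $Z_{j}\subseteq X_{j}$. It determines the polynomials
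\[
p_{j}=\prod_{\lambda\in Z_{j}}(z_{j}-\lambda)\,,\qquad p_{U}=\prod_{j\in U}p_{j}\quad\text{for }U\subseteq\{1,\ldots,d\}\,.
\]
A \emph{complex} is a non-empty family $\Delta$ of subsets of $\{1,\ldots,d\}$ which is closed under taking subsets. We define the ideal
\[
J(\Delta,Z)=\sum_{U\notin\Delta}p_{U}A\,.
\]
\end{defn}

One can think of $\Delta$ as listing the sets of coordinates which may leave the grid simultaneously. Enlarging $Z$ shrinks $J(\Delta,Z)$, so for fixed $\Delta$ these ideals form a directed family. We write $\mathcal{E}(\Delta)$ for the space of bounded functionals which vanish on one of them, and $\mathcal{C}(\Delta)$ for the class of admissible representations which vanish on one of them.

For the rest of this section, $S$ is a maximal member of a complex $\Delta\neq\{\emptyset\}$, and $\Delta'$ is the complex $\Delta\setminus\{S\}$.

Given a grid $Z$, Lagrange interpolation in the $j$-th variable is the bounded operator
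\[
E_{j}f=\sum_{\lambda\in Z_{j}}\ell_{j,\lambda}\cdot\ev_{j,\lambda}f\,,\qquad\ell_{j,\lambda}=\prod_{\lambda'\in Z_{j}\setminus\{\lambda\}}\frac{z_{j}-\lambda'}{\lambda-\lambda'}\,,
\]
on $A$. The $E_{j}$ commute. They map $J(\Delta,Z)$ into itself, because $E_{j}(p_{U}f)$ is zero if $j\in U$, and is $p_{U}E_{j}f$ otherwise. Also, by considering products of one-variable functions, we see that
\begin{equation}\label{eq:Divide}
\Bigl(\prod_{j\in U}(1-E_{j})\Bigr)\mathcal{R}(X)\subseteq p_{U}\,\mathcal{R}(X)\,.
\end{equation}
We put $E=\prod_{i\notin S}E_{i}$.

\begin{lem}\label{lem:Algebra}
Suppose $L\in A^{*}$ vanishes on $J=J(\Delta,Z)$. Then:
\begin{enumerate}
\item $L\circ\ev_{j,\lambda}\in\mathcal{E}(\Delta')$ for all $j\in S$ and $\lambda\in X_{j}$; and
\item $L-L\circ E\in\mathcal{E}(\Delta')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add $\lambda$ to $Z_{j}$, and let $p_{U}'$ be the polynomials of the new grid. Take $U\notin\Delta'$ and $f\in A$. If $j\in U$, then $\ev_{j,\lambda}(p_{U}'f)=0$. If $j\notin U$, then $U\neq S$, so $U\notin\Delta$ and $\ev_{j,\lambda}(p_{U}'f)=p_{U}\ev_{j,\lambda}f\in J$. In both cases $L\circ\ev_{j,\lambda}$ vanishes at $p_{U}'f$.

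For (2), let $L'$ be any bounded functional which vanishes on $J$. Then so does $f\mapsto L'(\ell_{j,\lambda}f)$, and (1) shows that $L'\circ E_{j}\in\mathcal{E}(\Delta')$ for $j\in S$. The functional $L'\circ(1-E_{j})$ again vanishes on $J$. Taking the elements of $S$ in turn, we obtain
\begin{equation}\label{eq:Telescope}
L'-L'\circ D\in\mathcal{E}(\Delta')\,,\qquad\text{where }D=\prod_{j\in S}(1-E_{j})\,.
\end{equation}
If $i\notin S$, then $S\cup\{i\}\notin\Delta$ by maximality, so $(1-E_{i})D$ maps $\mathcal{R}(X)$ into $J$ by \eqref{eq:Divide}. Now $1-E$ is a sum of terms, each a product of interpolation operators with one factor $1-E_{i}$, $i\notin S$. So $(1-E)D$ also maps $\mathcal{R}(X)$ into $J$. Thus $L'=L\circ(1-E)$ vanishes on $J$ and satisfies $L'\circ D=0$, and (2) follows from \eqref{eq:Telescope}.
\end{proof}

\subsection{Removing a Face}

\begin{prop}\label{pro:Step}
If $\pi\in\mathcal{C}(\Delta)$, then $\pi\prec\mathcal{C}(\Delta')$.
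\end{prop}

\begin{proof}
Let $\pi$ vanish on $J=J(\Delta,Z)$. Let $e$ be the projection given by Lemma \ref{lem:Projection} for $B=A_{S}$. The bidual of the inclusion $C(X_{S})\subseteq C(X)$ is a weak-$*$ continuous unital $*$-homomorphism which takes $A_{S}^{**}$ into $A^{**}$, and we use it to regard $e$ as an element of $A^{**}$.

We begin by rounding one coordinate on the singular part. Fix $j\in S$ and $\delta>0$. Partition $X_{j}$ into non-empty Borel sets $V_{1},\ldots,V_{r}$ of diameter less than $\delta$, and pick $\lambda_{k}\in V_{k}$. The projections $e_{k}=e\cdot1_{V_{k}}(z_{j})$ lie in $A^{**}$, by Lemma \ref{lem:Projection}(1). We define $\theta_{\delta}:A\to A^{**}$ by
\[
\theta_{\delta}(f)=(1-e)f+\sum_{k=1}^{r}e_{k}\,\ev_{j,\lambda_{k}}f\,.
\]
Since $1-e,e_{1},\ldots,e_{r}$ are orthogonal projections with sum $1$ in a commutative $C^{*}$-algebra, $\theta_{\delta}$ is a unital, completely contractive homomorphism. So $\pi_{\delta}=\tilde{\pi}\circ\theta_{\delta}$ is admissible. By uniform continuity, $\|\theta_{\delta}(f)-f\|\to0$ as $\delta\to0$. It follows that $q(\pi_{\delta})\to q(\pi)$ in norm for each $*$-polynomial $q$, and it suffices to show that $\pi_{\delta}\prec\mathcal{C}(\Delta')$. By Proposition \ref{pro:Graph}, this will follow if the coefficients of $\pi_{\delta}$ lie in the closure of $\mathcal{E}(\Delta')$.

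For $x,y\in H$ we have
\[
\langle\pi_{\delta}(f)x,y\rangle=L(f)+\sum_{k=1}^{r}L_{k}(\ev_{j,\lambda_{k}}f)\,,
\]
where
\[
L(f)=\langle\pi(f)\tilde{\pi}(1-e)x,y\rangle\,,\qquad L_{k}(f)=\langle\pi(f)\tilde{\pi}(e_{k})x,y\rangle\,.
\]
These are coefficients of $\pi$, so they vanish on $J$. By Lemma \ref{lem:Algebra}, the functionals $L_{k}\circ\ev_{j,\lambda_{k}}$ and $L-L\circ E$ are in $\mathcal{E}(\Delta')$. This leaves $L\circ E$.

For $a=(a_{i})\in\prod_{i\notin S}Z_{i}$, put $\ell_{a}=\prod_{i\notin S}\ell_{i,a_{i}}$ and $\ev_{a}=\prod_{i\notin S}\ev_{i,a_{i}}$, so that $\ev_{a}$ is a contraction from $A$ to $A_{S}$. (If $S=\{1,\ldots,d\}$, there is a single, empty, tuple $a$.) Then
\[
L\circ E=\sum_{a}\Lambda_{a}\circ\ev_{a}\,,
\]
where, for $g\in A_{S}$,
\[
\Lambda_{a}(g)=L(\ell_{a}g)=\bigl\langle\tilde{\pi}\bigl((1-e)g\bigr)\pi(\ell_{a})x,\,y\bigr\rangle\,.
\]
Lemma \ref{lem:Projection}(2), applied to $g\mapsto\langle\pi(g)\pi(\ell_{a})x,y\rangle$, shows that $\Lambda_{a}$ lies in the space to which Lemma \ref{lem:Cauchy} applies. So $\Lambda_{a}$ is a norm limit of finite sums of functionals $\Lambda$, each vanishing on $(z_{l}-\lambda)A_{S}$ for some $l\in S$ and $\lambda\in X_{l}$.

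For such a $\Lambda$, the functional $\Lambda\circ\ev_{a}$ vanishes on $(z_{l}-\lambda)A$, and on $(z_{i}-a_{i})A$ for each $i\notin S$. Since $S\setminus\{l\}\in\Delta'$, every $U\notin\Delta'$ contains either $l$ or some $i\notin S$. So $\Lambda\circ\ev_{a}$ vanishes on $J(\Delta',Z')$, where $Z'$ is obtained from $Z$ by adding $\lambda$ to $Z_{l}$. Hence $L\circ E$ is in the closure of $\mathcal{E}(\Delta')$, as required.
\end{proof}

\section{The Approximation}\label{sec:Approx}

\subsection{Products of Planar Sets}

We use the following theorem of Exel and Loring \cite{ExelLoring}: each $*$-representation of an RFD $C^{*}$-algebra is a pointwise strong limit of a net of possibly degenerate $*$-representations, on the same Hilbert space, whose essential subspaces are finite-dimensional.

\begin{lem}\label{lem:Limit}
Let $A$ be a uniform algebra, and let $\mathcal{F}$ be the class of its admissible representations on finite-dimensional spaces. If $\mathcal{F}$ dominates every admissible representation, then every admissible representation is a $*$-strong limit of members of $\mathcal{F}$.
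\end{lem}

\begin{proof}
Let $\mathfrak{A}$ be the separated completion of the $*$-polynomials in the seminorm $\sup\|q(\rho)\|$, taken over admissible $\rho$. This seminorm is finite, as $K_{1}<\infty$. Every admissible representation extends to a $*$-representation of $\mathfrak{A}$, and a suitable direct sum of these is faithful. So the natural map $A\to\mathfrak{A}$ is a unital homomorphism, of norm at most $K_{n}$ on $M_{n}(A)$. Consequently, every unital $*$-representation of $\mathfrak{A}$ restricts to an admissible representation of $A$. The hypothesis says that $\mathfrak{A}$ is RFD, and we apply the theorem of Exel and Loring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We may assume $H\neq\{0\}$, and take $K_{n}=\|\pi\|_{n}$. If $\Delta$ is the complex of all subsets of $\{1,\ldots,d\}$, then $J(\Delta,Z)=\{0\}$, so $\mathcal{C}(\Delta)$ contains every admissible representation. Removing maximal members one at a time, we reach the complex $\{\emptyset\}$ in $2^{d}-1$ steps. By Proposition \ref{pro:Step}, every admissible representation is therefore dominated by $\mathcal{C}(\{\emptyset\})$.

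If $\rho\in\mathcal{C}(\{\emptyset\})$, there is a grid such that $\rho(p_{j})=0$ for each $j$. By \eqref{eq:Divide}, $\rho=\rho\circ E_{1}\cdots E_{d}$, and $E_{1}\cdots E_{d}$ has finite rank. So $\rho\prec\mathcal{F}$, by Corollary \ref{cor:FiniteRange}. Lemma \ref{lem:Limit} now supplies the net $\pi_{\alpha}$. When every $K_{n}$ is $1$, the algebra $\mathfrak{A}$ in its proof is $\Cmax(R(X))$, which is thus RFD.
\end{proof}

By And\^o's theorem (see \cite{Paulsen}), pairs of commuting contractions correspond to completely contractive representations of the bidisc algebra $R(\overline{\mathbb{D}}\times\overline{\mathbb{D}})$. This gives the following special case.

\begin{cor}
Every pair of commuting contractions is a $*$-strong limit of pairs of commuting contractive matrices.
\end{cor}

\subsection{Strictly Pseudoconvex Domains}

On these domains a single step is enough. Let $\Omega\subseteq\mathbb{C}^{d}$ be a bounded, strictly pseudoconvex domain with smooth boundary. Let $A(\Omega)$ be the algebra of functions continuous on $\overline{\Omega}$ and holomorphic in $\Omega$, viewed as a uniform algebra on $\partial\Omega$. A measure $\nu$ on $\partial\Omega$ is an \emph{$A$-measure} if $\int f_{n}\,d\nu\to0$ whenever $(f_{n})$ is a bounded sequence in $A(\Omega)$ tending to zero pointwise in $\Omega$. By the theorem of Henkin, Cole and Range (see \cite{ColeRange}), a measure which is absolutely continuous with respect to an $A$-measure is an $A$-measure.

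\begin{cor}\label{cor:Pseudoconvex}
The conclusions of Theorem \ref{thm:Main} hold with $A(\Omega)$ in place of $R(X)$.
\end{cor}

\begin{proof}
Write $A=A(\Omega)$. Let $\mu$ annihilate $A$, let $\varphi\in L^{1}(|\mu|)$, and put $L(f)=\int f\varphi\,d\mu$. Take a dense sequence $(w_{n})$ in $\Omega$. Suppose $L$ were at distance more than $c>0$ from the span of the evaluations at the $w_{n}$. Then there would be $f_{n}$ in the unit ball of $A$, vanishing at $w_{1},\ldots,w_{n}$, with $|L(f_{n})|>c$. By Montel's theorem $f_{n}\to0$ pointwise in $\Omega$, which is impossible, as $\varphi\mu$ is an $A$-measure. So $A_{a}^{*}$ lies in the closed span of the point evaluations.

Now let $\pi$ be admissible, and let $e$ be as in Lemma \ref{lem:Projection}. Partition $\partial\Omega$ into finitely many Borel sets $V_{k}$ of diameter less than $\delta$, pick $\zeta_{k}\in V_{k}$, and put
\[
\pi_{\delta}(f)=\tilde{\pi}\Bigl((1-e)f+\sum_{k}f(\zeta_{k})\,e1_{V_{k}}\Bigr)\,.
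\]
As before, $\pi_{\delta}$ is admissible and $\pi_{\delta}(f)\to\pi(f)$ in norm. By Lemma \ref{lem:Projection}(2) and the previous paragraph, the coefficients of $\pi_{\delta}$ lie in the closed span of the evaluations at points of $\overline{\Omega}$. We apply Proposition \ref{pro:Graph} to the ideals of functions which vanish on a finite subset of $\overline{\Omega}$. These have finite codimension, so Corollary \ref{cor:FiniteRange} and Lemma \ref{lem:Limit} finish the proof.
\end{proof}

\section{A Counterexample in Two Variables}

It remains to prove Theorem \ref{thm:Counter}. We use an example of Basener \cite{Basener}: there is a compact, rationally convex set $X\subseteq\mathbb{C}^{2}$ such that $R(X)\neq C(X)$, although every $\zeta\in X$ is a peak point. That is, some $g\in R(X)$ has $g(\zeta)=1$ and $|g|<1$ on $X\setminus\{\zeta\}$. Rational convexity means that the only characters of $R(X)$ are the evaluations at points of $X$.

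\begin{lem}\label{lem:Normal}
If $\rho$ is a contractive representation of this $R(X)$ on a finite-dimensional space, then every $\rho(f)$ is normal.
\end{lem}

\begin{proof}
The space is a direct sum of joint generalised eigenspaces $H_{\zeta}$, indexed by finitely many points of $X$. Let $P_{\zeta}$ be the corresponding idempotents, and let $g$ peak at $\zeta$. On $H_{\zeta}$, the operator $\rho(g)$ is a contraction whose only eigenvalue is $1$, so it is the identity. On the other summands its spectral radius is less than $1$. Hence $\rho(g)^{n}\to P_{\zeta}$, so $P_{\zeta}$ is contractive, and is an orthogonal projection. For $f\in R(X)$, we have $(f-f(\zeta))g^{n}\to0$ uniformly, so $\rho(f)P_{\zeta}=f(\zeta)P_{\zeta}$. Therefore $\rho(f)=\sum_{\zeta}f(\zeta)P_{\zeta}$, which is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Counter}]
As $R(X)\neq C(X)$, there is a measure $\mu\neq0$ which annihilates $R(X)$. The closure $H$ of $R(X)$ in $L^{2}(|\mu|)$ is then a proper subspace. Multiplication on $H$ gives a completely contractive representation $\pi$.

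Suppose $\pi(z_{1})$ and $\pi(z_{2})$ were both normal. An invariant subspace on which a normal operator has a normal restriction is reducing, so $H$ would be invariant under multiplication by $\bar{z}_{1}$ and $\bar{z}_{2}$. As $1\in H$, the Stone--Weierstrass theorem would give $H=L^{2}(|\mu|)$, a contradiction.

So for some $j$, the $*$-polynomial $z_{j}^{*}z_{j}-z_{j}z_{j}^{*}$ is non-zero in $\Cmax(R(X))$. By Lemma \ref{lem:Normal}, it vanishes in every finite-dimensional $*$-representation. Hence $\Cmax(R(X))$ is not RFD.
\end{proof}

\end{document}
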